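# Pruning, bifurcation families and stable orbits in the $(x^2y^2)^{1/a}$ potential

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The orbits that go far into the channels of the potential $(x^2y^2)^{1/a}$ are described by symbolic dynamics for all $0<a<2$. We prove an asymptotically exact pruning rule, and show that complete bifurcation families with an explicit limiting tree are born at a dense set of parameter values. The system therefore has stability islands for an open dense set of $a$, and infinitely many for generic $a$.

## 1 Introduction

This article determines how orbits are created and pruned in the channels of the Hamiltonian
$$H=\tfrac12\left(p_x^2+p_y^2+(x^2y^2)^{1/a}\right),\qquad 0<a<2. \tag{1}$$
The potential is homogeneous, so we fix $H=\frac12$. The limit $a\to0$ is the hyperbola billiard, and $a=1$ is the $x^2y^2$ model of Yang–Mills mechanics.

Hansen [1] proposed that the orbits of such a potential come in bifurcation families, whose members differ by a free binary choice at certain places along the orbit. In a billiard a family appears all at once. In the smooth potential it should grow from a tangent bifurcation through a tree that contains stable orbits. The evidence was a comparison with one tree computed by Dahlqvist and Russberg [2], and the existence of a pruning front for the smooth potential was left open.

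A stable orbit at $a=1$ was found numerically in [3], and Kapela and Simó [4] gave a computer-assisted proof of islands in a quartic potential. Contopoulos and Harsoula [5] added a harmonic term to $x^2y^2$ and observed that orbits of different lengths share one stability diagram. The closest general theorems are those of Turaev and Rom-Kedar [6,7], who obtain islands and a limiting return map in steep potentials. They require a billiard with a tangent periodic or homoclinic orbit, and apply only near the billiard limit. Duarte [8] proved that islands are generic in the standard map at large parameters. None of these results says how common stable orbits are in the family (1).

We call a crossing of $x=0$ a *passage*, and the piece of orbit between two successive passages an *excursion*. The *symbol* $n$ of an excursion is its number of crossings of $y=0$. Orbits related by the reflections $x\to-x$ and $y\to-y$ are identified. A periodic orbit is *KAM stable* if it is elliptic, has no resonance of order at most four, and has a nonzero first Birkhoff coefficient. By Moser's theorem [9] it is then surrounded by an invariant island of positive measure.

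**Theorem 1.** *For every $a\in(0,2)$ there is a number $\rho(a)>1$, with $\rho(1)=17+12\sqrt2$, such that for each small $\epsilon>0$ there are $\delta$ and $n_0$ with the following properties.*

1. *If all passages of an orbit have $|y|+|p_y|\le\delta$, then successive symbols satisfy $(n_{i+1}/n_i)^{\pm1}\le\rho+\epsilon$.*
2. *Every bi-infinite sequence of integers $n_i\ge n_0$ with $(n_{i+1}/n_i)^{\pm1}\le\rho-\epsilon$ belongs to such an orbit.*

**Theorem 2.** *Let $a_*\in(0,2)$ lie outside a certain set with no accumulation point in $(0,2)$. There are an interval $V$ around $a_*$, an interval $L\subset(1,\infty)$ and a constant $M$ with the following property. Each pair $(k,l)$ with $k$ large and $l/k\in L$ defines a family of orbits with symbols $\ldots klkl\ldots$, and an analytic parameter $\mu(a)$ on $V$ with $|d\mu/da|\asymp k^2$, such that:*

1. *There is $a_{kl}\in V$ with $\mu(a_{kl})=o(1)$ such that the family is nonempty exactly when $\mu\ge\mu(a_{kl})$.*
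2. *For $\mu\ge M$ the family is uniformly hyperbolic. It contains exactly one orbit for each sequence of signs, with one sign per passage.*
3. *For bounded $\mu$ its rescaled return map differs by $o(1)$, with all derivatives, from the map of Section 2 with $\gamma=\sqrt{k/l}$.*
4. *For fixed $k$ the values $a_{kl}$ are monotone in $l$ with spacing $\asymp1/k$. As $k\to\infty$ they fill a neighbourhood of $a_*$.*

**Theorem 3.** *For an open dense set of $a\in(0,2)$ the system (1) has a KAM stable orbit and is not ergodic. The set of $a$ with infinitely many KAM stable orbits is residual, and has Hausdorff dimension at least $1/2$ in every interval. If $\nu_K(a)$ counts the pairs $(k,l)$ with $k\le K$ that have a KAM stable orbit $\overline{kl}$, then on every interval $\int\nu_K\,da\ge c\log K$ for some $c>0$ and all large $K$.*

The adiabatic picture of the channels at $a=1$ is old [10,11], and jumps of an adiabatic invariant are a known source of islands [12]. For $a\neq1$ the jump is governed by a nonlinear equation, and the main task is to control it over the whole parameter range.

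We first treat a quadratic map that serves as the model of a family. We then reduce the channel dynamics to a scattering problem at the origin, study that problem, and prove the theorems.

## 2 Quadratic maps

For even $i$ put $i'=i+1$ and $i''=i-1$. For odd $i$ put $i'=i-1$ and $i''=i+1$. The model is
$$X_i^2-X_{i'}-\gamma X_{i''}+\tfrac14(1+\gamma)^2=\mu,\qquad 0<\gamma<1. \tag{2}$$
It defines an area-preserving map $(X_0,X_1)\mapsto(X_2,X_3)$, a product of two Hénon maps. Delshams et al. [13] obtained this map near reversible heteroclinic cycles and gave its bifurcation diagram. We derive the facts that we need.

The constant solutions $X=\frac12(1+\gamma)\pm\sqrt\mu$ are born in a tangent bifurcation at $\mu=0$. Their multipliers $e^{\pm i\phi}$ satisfy
$$4X^2=1+\gamma^2+2\gamma\cos\phi .$$
The upper solution is hyperbolic. The lower one is elliptic exactly for
$$0<\mu<\gamma^2\qquad\text{and}\qquad 1<\mu<(1+\gamma)^2. \tag{3}$$
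At $\mu_c=\gamma^2,\ 1,\ (1+\gamma)^2$ it gives off solutions with the repeating blocks
$$(Y,Y,Y',Y'),\qquad (Y,Y',Y',Y),\qquad (Y,Y',Y,Y').$$
Indeed, subtracting the two equations gives $Y+Y'=1-\gamma,\ \gamma-1,\ -1-\gamma$ respectively, and adding them gives $(Y-Y')^2=4(\mu-\mu_c)$. These are two period doublings and a symmetry breaking, all nondegenerate pitchforks. The elliptic orbit thus bifurcates three times, like the one discussed in [1].

**Lemma 1.** *The lower solution is KAM stable for all but finitely many $\mu$ in (3).*

*Proof.* Exclude the finitely many resonances of order at most four. The Birkhoff normal form gives formal solutions $X_{2j}=X+f(\theta+j\phi)$ and $X_{2j+1}=X+\tilde f(\theta+j\phi)$, with first Fourier coefficient $f_1=\epsilon$. We must show that $\phi$ changes at order $\epsilon^2$.

With $w_n=1+\gamma e^{in\phi}$, equation (2) reads
$$2Xf_n+(f^2)_n=\bar w_n\tilde f_n,\qquad 2X\tilde f_n+(\tilde f^2)_n=w_nf_n .$$
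To leading order $\tilde f_1=\zeta\epsilon$, where $\zeta=w_1/2X$ has modulus one, and
$$f_0=\tilde f_0=\frac{2\epsilon^2}{1+\gamma-2X},\qquad f_2=-\frac{(2X+\bar w_2\zeta^2)\epsilon^2}{4X^2-|w_2|^2},\qquad \tilde f_2=\zeta^2\bar f_2 .$$
The product of the two equations with $n=1$ now gives $|w_1|^2=4X^2+8X\tau\epsilon^2+\dots$, where
$$\tau=\frac2{1+\gamma-2X}-\frac{2X+\operatorname{Re}(\bar w_2\zeta^2)}{4X^2-|w_2|^2}.$$
This is a rational function of $X$. As $d=1+\gamma-2X\to0$ we have $4X^2-|w_2|^2\sim6(1+\gamma)d$, so $\tau\sim5/(3d)$. Hence $\tau$ has finitely many zeros. ∎

## 3 Orbits in the channels

Put $m=1/a$ and $b=(3+a)/2$. In this section we also allow $a=2$.

The potential need not be analytic on the axes. Nevertheless, maps between sections are analytic in the initial data and in $a$, provided the orbit crosses the axes transversally and away from the origin. To see this near $y=0$, take $y$ as the independent variable. The equations are then holomorphic in the unknowns and in $m$, with coefficients $|y|^{2m}$ and $|y|^{2m-1}$ that are integrable in $y$. Picard iteration gives holomorphic solutions. The same argument works at $x=0$ and for the rescaled equations below.

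Let an orbit cross $y=0$ at $x>0$, with $p_x=u$ and $|p_y|=q=\sqrt{1-u^2}$. Define
$$\sigma=2\int_0^1\sqrt{1-\eta^{2m}}\,d\eta,\qquad G(u)=\int_u^1(1-t^2)^{b-1}dt,$$
$$e=\frac{\sigma q^{a-1}}{x^2},\qquad I=\frac{\sqrt\sigma\,q^{1+a}}{x},\qquad T=\frac{G(u)}{I^2}.$$
Then $T=g(u)/e$, where $g=(1-u^2)^{-b}G$. The substitution $t=1-(1-u)t'$ shows that $g$ is analytic and positive on $(-1,1]$. It satisfies $(1-u^2)g'=2bug-1$.

To reach the next crossing, put $\kappa=e/\sigma$, write the position as $(x(1+\kappa\chi),\,q^a\eta/x)$, and measure time in units of $\kappa x$. The equations become
$$\eta''=-m(1+\kappa\chi)^{2m}\eta^{2m-1},\qquad \chi''=-m\kappa(1-u^2)(1+\kappa\chi)^{2m-1}\eta^{2m},$$
with $\eta=\chi=0$, $\eta'=1$ and $\chi'=u$ initially. At $\kappa=0$ one arch of $\eta$ has $\int\eta'^2=m\int\eta^{2m}=\sigma$, and its duration is $(1+a)\sigma$. The next crossing therefore has
$$u_1=u-e(1-u^2)(1+O(e)),\quad \frac{x_1}{x}=1+(1+a)ue+O(e^2),\quad \frac{q_1}{q}=1+ue+O(e^2).$$
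The last formula follows from the first. All remainders are holomorphic for small $e$ and for $u$ near $[-1,1]$, including the end points.

It follows that $e_1=e(1-2bue+O(e^2))$. For large $|T|$ and $u$ in a fixed complex neighbourhood $\Omega$ of $[-\frac12,1]$, we obtain
$$\log I_1=\log I+O(T^{-2}),\qquad T_1=T+1+O(T^{-1}). \tag{4}$$

Near a passage with small $(y,p_y)$ we use the scaling $x=\lambda^{a-1}\xi$, $y=\lambda^{1+a}\eta$, with time scaled like $x$. It leaves $e$ unchanged, multiplies $I$ by $\lambda^{3+a}$, and gives $p_y=\lambda^2\eta'$ and
$$\eta''=-m|\xi\eta|^{2m}/\eta,\qquad \xi''=-m\lambda^4|\xi\eta|^{2m}/\xi .$$
At $\lambda=0$ the variable $\xi$ is the time, and we have the Emden–Fowler equation
$$\eta''+m|\xi|^{2m}|\eta|^{2m-2}\eta=0. \tag{5}$$
Its arches obey the preceding formulas with $u=1$ and $q=|\eta'|$.

A nonzero solution of (5) has infinitely many positive zeros $\xi_j$. Otherwise $|\eta|$ would eventually be concave and bounded below, and (5) would force it to vanish. The energy $\eta'^2+|\xi\eta|^{2m}$ increases for $\xi>0$, while its quotient by $\xi^{2m}$ decreases. Hence $c\le q_j\le C\xi_j^m$, which implies $e_j\to0$.

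So (4) applies from some $j$ on. We get $T_j\sim j$, and the limit
$$J(y,p)=\lim_{j\to\infty}I_j>0,\qquad (y,p)=(\eta(0),\eta'(0)),$$
exists. It satisfies $J(-y,-p)=J(y,p)$ and $J(\lambda^{1+a}y,\lambda^2p)=\lambda^{3+a}J(y,p)$. By (4) the convergence is uniform in complex neighbourhoods, so $J(s):=J(1,s)$ is analytic in $(s,a)$.

For data near $(y,p)=(0,1)$, start with $\eta$ as the independent variable and eliminate $\xi'$ by energy conservation. The equations for $(\xi,\eta')$ are bounded and Lipschitz in the unknowns. For $a<2$ they are also continuous, and $C^1$ in the unknowns. Thus $J$ is jointly continuous in $(y,p,a)$, and so are its first derivatives in $(y,p)$ for $a<2$. The convergence of rescaled orbits to solutions of (5) is uniform in the direction of $(y,p)$.

We reflect each passage with $y\ne0$ so that $p_x>0$ and $y>0$, and give it coordinates $(r,s)$ by
$$y=\lambda^{1+a},\qquad p_y=\lambda^2s,\qquad r=\lambda^{3+a}.$$
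Time reversal acts as $s\to-s$.

**Lemma 2.** *Let $s,s',a$ range over compact sets. For large $n$ there is a function $r_n(s,s')$, holomorphic in a fixed complex neighbourhood of these sets, with the following property. The orbit leaving $(r_n(s,s'),s)$ makes an excursion with symbol $n$ and returns at $(r_n(s',s),-s')$. It is the only excursion with symbol $n$ from $s$ to $-s'$ that has $r$ small at both ends. Uniformly in the neighbourhood,*
$$\log r_n(s,s')=\tfrac12\log\frac{2G(0)}n-\log J(s)+o(1), \tag{6}$$
$$\partial_{s'}\log r_n=-\frac{c_a+o(1)}{nJ(s')},\qquad c_a=\frac{1+a}{2(3+a)\sqrt\sigma}, \tag{7}$$
$$\log r_{n+1}-\log r_n=-\frac{1+o(1)}{2n}. \tag{8}$$
*Moreover, as both ends $(y,p_y)$ and $(y',p_y')$ of a real excursion tend to zero, in any direction,*
$$nJ(y,p_y)^2\to2G(0),\qquad nJ(y',-p_y')^2\to2G(0). \tag{9}$$

*Proof.* We first follow half an excursion. Let $k\to\infty$, with $kr^2J(s)^2$ in a small complex disc around $G(0)$. We claim that at the $k$th crossing
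$$I_k=rJ(s)(1+o(1)),\qquad T_k=k(1+o(1)). \tag{10}$$

Choose $j_0$ so that $T_{j_0}$ is large for equation (5), and take the complex neighbourhood so small that $T_{j_0}$ is nearly positive. For fixed $j$, the data $u_j$, $e_j$, $I_j/r$ converge to those of (5) as $\lambda\to0$. As long as $u$ stays in $\Omega$, summation of (4) shows that $T_j$ stays nearly positive and that
$$T_j=T_{j_0}+j-j_0+O(\log j),\qquad \log I_j=\log I_{j_0}+O(1/T_{j_0}).$$

To see that $u$ does stay in $\Omega$, consider $h(u)=(1-u^2)g(u)^{1/b}$. It is holomorphic with nonzero derivative on $[-\frac12,1]$, and $h(u_j)=(I_j^2T_j)^{1/b}$. For $j\le k$ the number $I_j^2T_j$ has small argument and modulus less than $G(-\frac14)$. Since $b$ is nearly real, $h(u_j)$ is close to the segment $h([-\frac14,1])$. So $u_j$ is close to $[-\frac14,1]$, and a step of size $O(e)$ cannot take it out of $\Omega$. Restarting the sums from an arbitrarily large fixed index proves (10).

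The same estimates hold for real data in any direction. Along an excursion $p_x$ decreases. At the first crossing with $u\le0$ we have $u=O(e)$, so its index $k$ satisfies $kI^2\to G(0)$. The same is true of its index counted from the other end. This proves (9).

Now invert the first relation in (10), and write $r=\mathcal R_k(s,I)$ and $T_k=\mathcal T_k(s,I)$. Take $k,k'=n/2+O(1)$ with $k+k'=n+1$. Time reversal preserves $I$ and replaces $G(u)$ by $2G(0)-G(u)$. Hence the half orbits from $s$ and $s'$ join into an excursion exactly when they have the same $I$ and
$$\mathcal T_k(s,I)+\mathcal T_{k'}(s',I)=2G(0)/I^2. \tag{11}$$
The left side is $n(1+o(1))$. By Rouché's theorem there is a unique holomorphic solution with $nI^2$ near $2G(0)$. This defines $r_n$ and proves (6). Uniqueness of the excursion follows from (9).

For (7) we use preservation of area. On the two sections the symplectic form is
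$$dp_y\wedge dy=\frac{1+a}{3+a}\,ds\wedge dr,\qquad du\wedge dx=\sqrt\sigma\,dT\wedge dI .$$
Therefore
$$\partial_s\mathcal T_k=2c_a\,\partial_I\mathcal R_k=\frac{2c_a+o(1)}{J(s)}.$$
Cauchy's estimates also give $I\partial_I\mathcal T_k=o(n)$ and $\partial\log\mathcal R_k/\partial\log I=1+o(1)$. Differentiating (11) in $s'$ yields $\partial_{s'}\mathcal T_{k'}=-(2n+o(n))\,\partial_{s'}\log I$, which proves (7).

Finally, (4) gives $\mathcal T_{k+1}=\mathcal T_k+1+o(1)$ and $\mathcal R_{k+1}=\mathcal R_k(1+O(n^{-2}))$. Replacing $k$ by $k+1$ in (11) proves (8). ∎

## 4 Scattering at the origin

A passage multiplies the adiabatic invariant approximately by
$$R(s,a)=J(s)/J(-s).$$
This function is analytic, and $R(-s)=1/R(s)$. By scaling,
$$R(s)=\frac{J(y,1)}{J(-y,1)},\qquad y=s^{-(1+a)/2}\quad(s>0). \tag{12}$$
Thus $R\to1$ as $s\to\infty$, locally uniformly for $a\in(0,2]$. Families will be born at critical points of $R$, and we first keep these away from $s=0$ and $s=\infty$.

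**Lemma 3.** *Locally uniformly in $a\in(0,2)$, we have $\partial_sR>0$ for small $s\geq0$ and $\partial_sR<0$ for large $s$.*

*Proof.* By (12) and continuity of the derivatives, it suffices to prove $\partial_pJ(1,0)>0$ and $\partial_yJ(0,1)>0$.

Let $W$ solve the linearization of (5), whose coefficient is locally integrable because $m>\frac12$. Scaling provides the solution $Z=(1+a)\eta+(1-a)\xi\eta'$, so $\omega=ZW'-Z'W$ is constant. For $\xi\ge0$ define
$$\Phi=|\xi\eta|^{2m},\qquad P=\xi(\eta'^2+\Phi)+\eta\eta',\qquad N=(\eta+\xi\eta')W'-\xi\eta''W .$$
Differentiation gives $P'=2\eta'^2+(m+1)\Phi$ and $N'=2(\eta'W'-\eta''W)$. Using $\eta\eta''=-m\Phi$ and collecting the coefficients of $W$ and $W'$, we find
$$N'P-NP'=-m\omega\Phi. \tag{13}$$
For both initial conditions of interest $P(0)=0$, so $P>0$ for $\xi>0$.

At a zero $\xi_j$ of $\eta$, the variation along $W$ is $\delta\xi_j=-W/\eta'$ and $\delta\log q_j=W'/\eta'$. Consequently
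$$\delta\log I_j=\frac{(3+a)N-\omega}{2P}.$$
Since $P\to\infty$, the sign of $\delta J$ is that of the limit of $N/P$ along the zeros.

For $\partial_yJ(0,1)$ take $W(0)=1$ and $W'(0)=0$, so that $\omega=-2$. Near zero, $N=O(\xi^{4m})$ and $P\sim2\xi$. Thus $N/P$ starts from zero, and it increases by (13). Its limit is positive.

For $\partial_pJ(1,0)$ take $W(0)=0$ and $W'(0)=1$, so that $m\omega=m+1$. Near zero, $N-1=O(\xi^{2m+2})$ and $P\asymp\xi^{2m+1}$. Thus $(N-1)/P$ starts from zero, and by (13) its derivative is $2\eta'^2/P^2$. Again the limit is positive. ∎

**Lemma 4.** *For $a=1$, $R$ has exactly one critical point with $s>0$. It is a nondegenerate maximum with value $3+2\sqrt2$. For $a=2$, $R^2<32$ for all $s\ge0$.*

*Proof.* For $a=1$ the even and odd solutions of (5) are $\sqrt\xi$ times Bessel functions of $\xi^2/2$, of orders $-\frac14$ and $\frac14$. They are asymptotic to positive multiples of $\xi^{-1/2}\cos(\xi^2/2-\pi/8)$ and $\xi^{-1/2}\cos(\xi^2/2-3\pi/8)$. Hence $J(s)$ is proportional to $1+\sqrt2\,v+v^2$, where $v$ is a positive multiple of $s$. So
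$$R=\frac{v+v^{-1}+\sqrt2}{v+v^{-1}-\sqrt2},$$
which proves the first assertion.

For $a=2$ each arch is a cubic polynomial. If $x<x_1$ are successive positive zeros, then $Q=12q$ takes the values
$$Q=(x_1-x)(x_1+2x),\qquad Q_1=(x_1-x)(2x_1+x).$$
Scale to $x_1=1$, and put $A=1+2x$ and $B=2+x$. The identity
$$A^3-xB^3=(1-x)^3(1+x)$$
shows that $Q^6/x^2$ decreases from zero to zero. On the other hand $Q^6/(x^2+Q/20)$ increases. Indeed, this statement is equivalent to the inequality between the outer terms of
$$\tfrac1{20}(1-x)AB(B^5-A^5)\ \ge\ \tfrac14(1-x)^2A^3B^3\ \ge\ 2A^3(1-x)^3(1+x)\ \ge\ A^6-x^2B^6 .$$
Here we used $B^5-A^5\ge5(B-A)A^2B^2$ and $B\ge2$. Since $Q/x^2\to0$, the two monotone quantities have the same limit, a fixed multiple of $J^2$.

The central arch is $\eta=\eta(0)+\eta'(0)\xi-|\xi|^3/12$. For $s>0$ scale its zeros to $1$ and $-t$, where $0<t<1$. The values of $Q$ there are
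$$Q_+=\frac{2+3t+t^3}{1+t}\le2+t,\qquad Q_-=\frac{1+3t^2+2t^3}{1+t}.$$
With $D=Q_+/Q_-$, the two monotone quantities give
$$R^2\le D^6(t^2+Q_-/20)=D^6t^2+D^5Q_+/20 .$$
We have the following three bounds.

- $D\le7/3$, because $1-9t+21t^2+11t^3>0$.
- $tD\le1$, because $(1-t)^3(1+t)\ge0$.
- $D\le11/5$ for $t\ge1/3$, because $1-15t+33t^2+17t^3>0$ there.

For $t\le1/3$ they give $R^2\le(7/3)^6(\frac19+\frac1{20})<27$. For $t\ge1/3$ they give $R^2\le(11/5)^4+\frac3{20}(11/5)^5<32$. ∎

We call $(s,a)$ a *regular fold* if $R>1$, $\partial_sR=0$, $\partial_s^2R\ne0$ and $\partial_aR\ne0$ there.

**Lemma 5.** *There is a regular fold for every $a\in(0,2)$ outside a set with no accumulation point in $(0,2)$.*

*Proof.* We continue the critical point at $a=1$, as in analytic global bifurcation theory [14]. By Puiseux's theorem, the zero set of a nonzero real analytic function of two variables is locally a point or a finite union of analytically parametrized curves. Apply this to $\partial_sR$ in the strip $s>0$, $0<a<2$. Following the branch through the point of Lemma 4 gives a properly mapped, analytically parametrized line or circle $\Gamma$.

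By Lemma 4, $\Gamma$ meets $a=1$ exactly once, and transversally. So it is a line whose two halves lie on opposite sides of $a=1$. By Lemma 3 it cannot approach $s=0$ or $s=\infty$ while $a$ stays in a compact subset of $(0,2)$. Its projection to $(0,2)$ is therefore proper and onto.

The function $R$ is not constant on $\Gamma$. Otherwise it would equal $3+2\sqrt2$ there. Letting $a\to2$ and using continuity on $0\le s\le\infty$ would contradict Lemma 4, since $(3+2\sqrt2)^2>32$.

Thus $R-1$, $\partial_s^2R$ and the derivative of $R$ along $\Gamma$ are analytic functions on $\Gamma$, none identically zero. Their zeros are discrete, and project to a set with no accumulation point in $(0,2)$. Away from these zeros $\partial_aR\ne0$, because $\partial_sR=0$ on $\Gamma$. If $R<1$, replace $s$ by $-s$. ∎

## 5 Bifurcations in the smooth potential

Let passage $i$ have coordinates $(r_i,s_i)$ and be followed by an excursion with symbol $n_i$. By Lemma 2, the orbits with small $r_i$ and with $s_i$ in a given compact set are the solutions of
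$$\log r_{n_{i-1}}(-s_i,s_{i-1})-\log r_{n_i}(s_i,-s_{i+1})=0. \tag{14}$$
By (6) the left side equals $\log R(s_i)-\frac12\log(n_{i-1}/n_i)+o(1)$.

*Proof of Theorem 1.* Put $\rho(a)=\max_sR(s,a)^2$. By Lemma 3 and (12), the maximum exceeds one and is attained at a finite point $s_+$. Lemma 4 gives $\rho(1)$.

By (9), the ratio $n_{i-1}/n_i$ is $(J(y,p_y)/J(y,-p_y))^2(1+o(1))$. This proves part 1.

For part 2, let each $s_i$ range between $-s_+$ and $s_+$. If $n_0$ is large, the left side of (14) has opposite signs at these two values, whatever the neighbours of $s_i$. The Poincaré–Miranda theorem solves any finite block of the equations, and a diagonal argument solves them all. By (6) the passages are as close to the origin as required. ∎

*Proof of Theorem 2.* Let $(s_*,a_*)$ be a regular fold. Let $s_*(a)$ be its continuation and $R_*(a)$ the corresponding critical value. Fix a small $\delta$, and put $S=[s_*-\delta,s_*+\delta]$. Choose $V$ centred at $a_*$ and so short that $s_*(a)$ and $\log R_*(a)$ vary by less than $\delta^3$. Let $L$ be the image under $R_*^2$ of the middle half of $V$. Constants $C$ below do not depend on $\delta$.

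The family consists of all orbits with $n_i=k$ for even $i$, $n_i=l$ for odd $i$, small $r_i$, and $z_i=(-1)^is_i\in S$. For either parity of $i$, equation (14) becomes
$$F(z_i,z_{i'},z_{i''})=0,\qquad F(z,z',z'')=\log r_l(-z,-z'')-\log r_k(z,z').$$
In a fixed complex neighbourhood, (6) and (7) give
$$F=\log R(z,a)-\tfrac12\log(l/k)+o(1),$$
$$k\,\partial_{z'}F=\frac{c_a}{J(z')}+o(1),\qquad k\,\partial_{z''}F=\frac kl\,\frac{c_a}{J(-z'')}+o(1).$$

There is a unique $z_c(a)=s_*(a)+o(1)$ such that $\partial_zF$ vanishes at $(z_c,z_c,z_c)$. At this point put $F_0=F$, $A=\partial_{z'}F$ and $B=\frac12\partial_z^2F$. With $\gamma=\sqrt{k/l}$ we have
$$A\asymp1/k,\qquad |B|\asymp1,\qquad |F_0|\le\delta^3+o(1),\qquad \partial_{z''}F/A=\gamma+O(F_0)+o(1).$$
Define
$$z=z_c-\frac ABX,\qquad \mu=\tfrac14(1+\gamma)^2-\frac{B}{A^2}F_0 .$$
Since $\partial_aR\ne0$ and $F_0$ is small, $|d\mu/da|\asymp k^2$ on $V$. Taylor's formula gives
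$$\frac B{A^2}F=X^2-X'-\gamma X''+\tfrac14(1+\gamma)^2-\mu+E. \tag{15}$$

The third derivatives of $F$ are bounded, and every derivative involving $z'$ or $z''$ is $O(1/k)$. Hence $E\to0$ on bounded complex sets of $(X,X',X'',\mu)$. On all of $S$ we have $|X|\le C\delta k$, and therefore
$$|\partial_{X'}E|+|\partial_{X''}E|+|\partial_X^2E|\le C\delta,\qquad |E|\le C\delta\,(X^2+|X|+|X'|+|X''|). \tag{16}$$
We take $\delta$ so small that $C\delta\le\gamma/30$.

To prove part 1, let $D(X)$ be (15) restricted to $X=X'=X''$. It is strictly convex and positive at the ends of $S$. The expression (15) decreases in $X'$ and $X''$, so any solution satisfies $D(\sup_iX_i)\le0$. Conversely, if $\min D\le0$, there is a constant solution. Thus the family is nonempty exactly when $\min D\le0$.

This minimum is $B/A^2$ times the extreme value of $F(z,z,z)$. That extreme value differs from $\log R_*(a)-\frac12\log(l/k)$ by $o(1)$ in $C^1(V)$, so it has exactly one zero $a_{kl}$. It also differs from $F_0$ by $O(k^{-2})$. Hence $\mu(a_{kl})$ is bounded, and (15) gives $\mu(a_{kl})=o(1)$. This proves part 1.

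By (8), replacing $l$ by $l+1$ changes the extreme value by $-(1+o(1))/(2l)$. Together with $R_*(a_{kl})^2=l/k+o(1)$, this proves part 4.

For part 2 we use the anti-integrable argument of [15]. If $K=\sup_i|X_i|$, then (15) and (16) give
$$0.9K^2\le\mu+2.1K .$$
So $K\le2\sqrt\mu$ for $\mu\ge M$, once $M$ is large. The range $|X|\le2\sqrt\mu$ lies inside $S$, because it corresponds to $|z-z_c|\le C\delta^{3/2}+o(1)$.

For $|X'|,|X''|\le2\sqrt\mu$, the expression (15) is convex in $X$, negative at $\pm\frac12\sqrt\mu$ and positive at $\pm2\sqrt\mu$. It has exactly one root of each sign, and its $X$-derivative there has size at least $c\sqrt\mu$. Each root is thus Lipschitz in $(X',X'')$ with constant $O(\mu^{-1/2})$. The contraction principle gives exactly one solution for each sequence of signs.

In the linearized recurrence the diagonal coefficient has size at least $c\sqrt\mu$, while the other two are bounded and bounded away from zero. The cone $|\delta X_{i+1}|\ge|\delta X_i|$ is therefore invariant and expanded forwards. The opposite cone is invariant and expanded backwards. This proves uniform hyperbolicity.

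For bounded $\mu$, the inequality for $K$ confines the whole family to a bounded range of $X$. By (7), the pair $(X_0,X_1)$ is a coordinate system on the section. Solving (15) successively for $X_2$ and $X_3$ gives the return map. Since $E\to0$ on complex sets, part 3 follows. ∎

The three block patterns of Section 2, with their symmetry $Y\leftrightarrow Y'$, are also compatible with the exact equation $F=0$. Hence the tangent bifurcation and the three pitchforks all persist. For large $k$ they occur in the same order in every family, at $\mu=0,\ \gamma^2,\ 1,\ (1+\gamma)^2$ up to $o(1)$.

*Proof of Theorem 3.* Take a regular fold. By Lemma 1 there is a closed interval of $\mu$ on which the model with $\gamma=1/R_*(a_*)$ has a KAM stable fixed point. KAM stability is an open condition on the 3-jet. After shrinking $V$, part 3 of Theorem 2 shows that the same interval works for every family with large $k$.

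Each pair $(k,l)$ therefore gives a window $\Delta_{kl}\subset V$ of length $\asymp k^{-2}$, within $O(k^{-2})$ of $a_{kl}$, in which the orbit $\overline{kl}$ is KAM stable. For every $k_0$, the interiors of all windows with $k\ge k_0$ form an open set. It is dense in $(0,2)$ by Lemma 5 and part 4 of Theorem 2. An island and its complement both have positive measure, so ergodicity fails on this set. The intersection over $k_0$ is residual, and its points have stable orbits with arbitrarily large symbols.

For each large $k$, a given parameter interval contains at least $ck$ windows, with total length at least $c'/k$. Summing over $k\le K$ proves the logarithmic bound.

For the dimension, choose $k_1\ll k_2\ll\cdots$, and at level $j$ keep windows with $k=k_j$ that lie inside windows of level $j-1$. Each old window contains at least $m_j\asymp k_j/k_{j-1}^2$ new ones, separated by gaps of at least $\epsilon_j\asymp1/k_j$. By [16, Example 4.6], the resulting Cantor set has dimension at least
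$$\liminf_{j\to\infty}\frac{\log(m_1\cdots m_{j-1})}{-\log(m_j\epsilon_j)} .$$
This equals $1/2$ when $k_j$ grows fast enough. ∎

## 6 Conclusions

The long excursions in the $(x^2y^2)^{1/a}$ potential are governed by the scattering function $R$. Its maximum gives the pruning rule, and its regular folds produce complete binary bifurcation families at a dense set of parameters. In the limit of long excursions, the tree of a family depends only on the number $\gamma=1/R$. Its elliptic branches give stable orbits throughout $0<a<2$, arbitrarily close to both the hyperbola billiard and the Yang–Mills potential.

The pruning rule is asymptotic and covers only the channels. We have not identified the signs of Theorem 2 with particular bounces in the billiard limit. Nor have we proved that a prescribed value such as $a=1$, or almost every value, has infinitely many islands. The divergence in Theorem 3 suggests the latter, but a proof would need control of the overlaps between windows.

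## References

[1] K. T. Hansen, Symbolic dynamics III. Bifurcations in billiards and smooth potentials, arXiv:chao-dyn/9301005.

[2] P. Dahlqvist and G. Russberg, J. Phys. A **24** (1991) 4763.

[3] P. Dahlqvist and G. Russberg, Phys. Rev. Lett. **65** (1990) 2837.

[4] T. Kapela and C. Simó, Rigorous KAM results around arbitrary periodic orbits for Hamiltonian systems, arXiv:1105.3235.

[5] G. Contopoulos and M. Harsoula, Periodic orbits in a near Yang–Mills potential, arXiv:2302.12071.

[6] D. Turaev and V. Rom-Kedar, Nonlinearity **11** (1998) 575.

[7] V. Rom-Kedar and D. Turaev, Physica D **130** (1999) 187.

[8] P. Duarte, Ann. Inst. H. Poincaré Anal. Non Linéaire **11** (1994) 359.

[9] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.

[10] B. V. Chirikov and D. L. Shepelyansky, JETP Lett. **34** (1981) 163.

[11] C. C. Martens, R. L. Waterland and W. P. Reinhardt, J. Chem. Phys. **90** (1989) 2328.

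[12] A. Neishtadt, C. Simó, D. Treschev and A. Vasiliev, Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems, arXiv:math/0611468.

[13] A. Delshams, S. V. Gonchenko, V. S. Gonchenko, J. T. Lázaro and O. Sten'kin, Abundance of attracting, repelling and elliptic periodic orbits in two-dimensional reversible maps, arXiv:1201.5357.

[14] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.

[15] S. Aubry and G. Abramovici, Physica D **43** (1990) 199.

[16] K. Falconer, *Fractal Geometry*, Wiley, 1990.
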